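# A limit on highly magnified binary black hole mergers for arbitrary lens profiles and source populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational lensing can make a light, distant binary black hole look heavy and nearby. Existing tests reject this as the origin of the heavy LIGO–Virgo events, but they adopt specific lens profiles. We derive a limit that holds for any lens profile, mass function and merger history, and that does not need counterpart images to exist. Its only lensing input is the rate at which the area inside critical curves grows with lens strength or distance. Given that rate, the number of images with magnification above $\mu$ falls at least as fast as $\mu^{-3/2}$, and this exponent is optimal. For the standard galaxy optical depth and the O4a limit on the stochastic background, thin lenses of any shape produce an apparent local merger rate of at most $0.039\,\mathrm{Gpc^{-3}yr^{-1}}$ from sources at $z\ge1$. This is about 5% or less of the heavy-binary rate, and an explicit lens population nearly attains it. For thick or compound lenses the limit is three times larger. With the same inputs and arbitrary thin lenses, 18 published events reject the hypothesis that all merging black holes are lighter than $15\,M_\odot$ at $p<2\times10^{-10}$.

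## I. Introduction

Matter along the line of sight can focus a gravitational wave (GW) and raise its amplitude by a factor $\sqrt\mu$, where $\mu$ is the magnification [1]. In geometric optics the frequency evolution of the signal is unchanged. A binary black hole (BBH) at luminosity distance $d_L$ then appears to lie at $d=d_L/\sqrt\mu$, so its redshift is underestimated and its masses are overestimated [2].

Broadhurst, Diego and Smoot [3] proposed that this effect accounts for the heavy BBHs seen by LIGO and Virgo. McIsaac *et al.* [4] tested the proposal with a targeted search for counterpart images in the first two observing runs. For singular isothermal ellipsoids, they found a probability of $10^{-7}$ of missing the counterparts of all seven heavy events. Searches extending through O4a have also found no lensed pairs [5].

A second line of argument, due to Buscicchio *et al.* [6] and Mukherjee *et al.* [7], uses the stochastic background to limit the number of distant sources available for lensing. Harshe, Prasad and Ajith [8] recently combined it with event counts, masses, distances and the absence of pairs. Using isothermal spheres and a fixed mass function, they excluded a two-parameter family of merger histories, and suggested that no similar model could succeed. Mould [9] has inferred magnifications jointly with flexible source populations, for two lensing models.

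However, these constraints all depend on a lens model. For isothermal lenses, bright images usually come in pairs, and the probability of exceeding a magnification $\mu$ falls as $\mu^{-2}$. The same is true asymptotically near any fold caustic [1,10], and scaling laws are known for other individual singularities [11]. Neither property holds uniformly over lenses. We give an example below with a heavier tail and no counterpart images at all. In this paper we bound the rate of magnified mergers over all lens shapes and all source populations at once.

We derive the bound on high magnifications in Sec. II and convert it into a limit on the apparent merger rate in Sec. III. In Sec. IV we apply it to the proposal of [3]. The work is analytical: all numbers follow from the displayed formulae and published measurements, and no strain data are reanalysed.

## II. Bounding high magnifications

We need to limit how often a source is highly magnified without knowing what the lenses look like. We do this in two steps. First we show that every bright image lies close to an exact focus. Then we count the rays that lie close to a focus, which requires only the optical depth and its rate of change.

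### A. Rays and images

We assume geometric optics and small deflections in a spatially flat universe. A source at redshift $z$ has comoving distance $\chi$, and $d_L=(1+z)\chi$. The transverse comoving separation $\xi$ of neighbouring rays obeys

$$\xi''=-\mathcal T\xi ,\tag{1}$$

where primes denote derivatives with respect to comoving distance. The tidal matrix $\mathcal T$ is real, symmetric and otherwise arbitrary. Thin lenses contribute delta functions to it. The solutions define the usual ray transfer matrix (see e.g. [12]),

$$\begin{pmatrix}\xi(\chi)\\ \xi'(\chi)\end{pmatrix}=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\begin{pmatrix}\xi(0)\\ \xi'(0)\end{pmatrix},\qquad \mu=\frac{\chi^2}{|\det B|}.\tag{2}$$

Let $\langle\cdot\rangle$ denote an average over the observer's sky at fixed $z$. The map from image direction to source direction has Jacobian $1/\mu$. For an isotropically placed source and any function $g\ge0$ of the ray, changing variables therefore gives

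$$\mathbb E\sum_{\text{images}}\mu\,g=\langle g\rangle .\tag{3}$$

For $g=1$ this is conservation of flux [13].

### B. Distance from a focus

Add a length $s$ of free propagation at each end of a ray, keeping the lenses fixed. Negative $s$ means that the incoming and outgoing rays are continued inwards as straight lines. The block $B$ becomes

$$B(s)=B+s(A+D)+s^2C .\tag{4}$$

We call the roots $s_j$ of $\det B(s)$, counted with multiplicity, the *focal offsets*. They are the displacements that would make observer and source conjugate points.

**Result 1.** *For any tidal field, a ray of finite magnification has at least two focal offsets, and all of them are real. The two of smallest modulus satisfy*

$$|s_1s_2|\le\chi^2/\mu .\tag{5}$$

To prove this, note that $B$ is invertible, so a solution of Eq. (1) is fixed by its end values $y=(\xi(0),\xi(\chi))$. Define a $4\times4$ matrix $M$ by $My=(-\xi'(0),\xi'(\chi))$. From Eq. (2),

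$$M=\begin{pmatrix}B^{-1}A&-B^{-1}\\ C-DB^{-1}A&DB^{-1}\end{pmatrix}.\tag{6}$$

Because $\mathcal T$ is symmetric, the Wronskian $\xi_1\cdot\xi_2'-\xi_1'\cdot\xi_2$ of two solutions is constant. The difference between its values at the two ends is $y_1\cdot My_2-y_2\cdot My_1$, so $M$ is symmetric.

Direct multiplication gives

$$(I+sM)\begin{pmatrix}I&0\\ A&B\end{pmatrix}=\begin{pmatrix}I&-sI\\ A+sC&B+sD\end{pmatrix}.$$

Taking determinants, we obtain $\det(I+sM)\det B=\det B(s)$. The focal offsets are thus $s_j=-1/\lambda_j$, where $\lambda_j$ are the nonzero eigenvalues of $M$. In particular they are real.

The singular values of $M$ are the moduli of its eigenvalues, and the $j$th largest singular value of a submatrix cannot exceed that of the full matrix [14]. Applying this to the block $-B^{-1}$ shows that the two eigenvalues of largest modulus obey

$$|\lambda_1\lambda_2|\ge|\det B|^{-1}=\mu/\chi^2 .$$

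This proves Result 1. Equality holds for the transfer matrix with $A=D=0$, $B=rI$ and $C=-I/r$, whose offsets are $\pm r$.

A simpler description is available when each ray meets a single lens plane. Then $B=\chi(I-\Psi)$, where $\Psi$ is the Hessian of the lens potential, including any substructure and external shear. If $\Psi$ has eigenvalues $t_1$ and $t_2$, then $1/\mu=|1-t_1||1-t_2|$.

We treat both cases together by defining the *detunings* of a ray,

$$u_j=\begin{cases}1-t_j&\text{for thin lenses},\\ s_j/\chi&\text{for general lenses}.\end{cases}\tag{7}$$

With either definition, the two of smallest modulus satisfy $|u_1u_2|\le1/\mu$.

### C. The high-magnification tail

Let

$$n(\eta)=\big\langle\#\{j:|u_j|\le\eta\}\big\rangle\tag{8}$$

be the mean number of detunings within $\eta$ of zero, and write $\ln_+x=\max(\ln x,0)$.

**Result 2.** *For any lens population, the mean number $N(\mu_0)$ of images per source with $\mu\ge\mu_0$ obeys*

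$$N(\mu_0)\le\mu_0^{-1}\,n(\mu_0^{-1/2}).\tag{9}$$

*In addition, for every $\eta>0$,*

$$\big\langle\ln_+(\eta\sqrt\mu)\big\rangle\le\frac12\int_0^\eta n(v)\,\frac{\mathrm dv}{v}.\tag{10}$$

A ray with $\mu\ge\mu_0$ has $|u_1u_2|\le1/\mu_0$, so at least one of its detunings has modulus at most $\mu_0^{-1/2}$. Such rays therefore cover at most a fraction $n(\mu_0^{-1/2})$ of the sky. Taking $g=1/\mu$ on these rays and $g=0$ elsewhere in Eq. (3) gives Eq. (9).

For the second inequality, $\ln_+(xy)\le\ln_+x+\ln_+y$ implies

$$\ln_+(\eta\sqrt\mu)\le\frac12\ln_+\frac{\eta^2}{|u_1u_2|}\le\frac12\sum_j\ln_+\frac{\eta}{|u_j|}.$$

Each term in the sum equals $\int_0^\eta\mathbf 1(|u_j|\le v)\,\mathrm dv/v$. Averaging over the sky gives Eq. (10).

The idea of controlling nearly singular matrices through their mean eigenvalue density is familiar from the theory of disordered systems [15]. Here that density is fixed by the optical depth, as we now show.

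### D. Relation to the optical depth

For thin lenses, let $\tau(b)=\langle\#\{j:bt_j>1\}\rangle$. This is the fraction of the sky inside critical curves, counting tangential and radial curves separately, when all lens masses are multiplied by $b$. Where $\tau$ is continuous,

$$n(\eta)=\tau\!\left(\frac1{1-\eta}\right)-\tau\!\left(\frac1{1+\eta}\right).\tag{11}$$

Thus $n$ depends only on the enclosed area. The shapes of the critical curves and the types of caustic do not enter.

As a reference we take the standard population of isothermal spheres with constant comoving density [16], normalized as in [17]:

$$\tau_0(z)=k\chi^3,\qquad k=4.17\times10^{-6}\,\mathrm{Gpc^{-3}}.\tag{12}$$

As usual, we neglect overlaps between lenses when evaluating a specific population. An isothermal lens with convergence $\kappa$ has $(t_1,t_2)=(2\kappa,0)$, and $\kappa$ is inversely proportional to radius. Hence $\tau(b)=\tau_0b^2$, and Eq. (11) gives $n=4\tau_0\eta/(1-\eta^2)^2$.

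Our one assumption on the lens population is

$$n(\eta)\le Q\,\frac{4\tau_0(z)\,\eta}{(1-\eta^2)^2}\tag{13}$$

at each source redshift, over a range of $\eta$ specified below. The reference population has $Q=1$. A population with $\tau(b)=\tau_1b^p$ has $Q\simeq p\tau_1/(2\tau_0)$ at small $\eta$.

We can evaluate the focal offsets of the same reference population. Lenses at distance $x\chi$ contribute $\mathrm d\tau_0=30\tau_0x^2(1-x)^2\mathrm dx$. For $u>-1/2$, Eq. (4) is singular at $s=u\chi$ when

$$\frac1{t_1}=G(u)\equiv\frac{(x+u)(1-x+u)}{(1+2u)\,x(1-x)} .$$

The function $G$ is increasing, and the rays with $0<1/t_1\le G$ cover a sky fraction $\max(G,0)^2\,\mathrm d\tau_0$. Since $\int_{-u}^{1+u}(x+u)^2(1-x+u)^2\mathrm dx=(1+2u)^5/30$, the integral of this fraction over $0<x<1$ equals $\tau_0(1+2u)^3$ for $u\le0$ and is smaller than this for $u>0$. Therefore

$$n(\eta)\le\tau_0\left[(1+2\eta)^3-(1-2\eta)^3\right]=\tau_0(12\eta+16\eta^3).\tag{14}$$

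So $Q=3$ is the reference value for general lenses. We use focal offsets only for $\eta\le1/4$. This keeps clear of the trivial root at $u=-1/2$, where the two ends of an undeflected ray meet.

Inserting Eq. (13) into Result 2, and using $\int_0^\eta(1-v^2)^{-2}\mathrm dv\le\eta/(1-\eta^2)$, we find

$$N(\mu_0)\le\frac{4Q\tau_0\,\mu_0^{-3/2}}{(1-1/\mu_0)^2},\qquad \big\langle\ln_+(\eta\sqrt\mu)\big\rangle\le\frac{2Q\tau_0\,\eta}{1-\eta^2}.\tag{15}$$

For isothermal lenses of any angular shape, $u_2=1$ and $\mu=1/|u_1|$. The upper limit of the integral in Eq. (10) can then be replaced by $\eta^2$, giving

$$\big\langle\ln_+(\eta\sqrt\mu)\big\rangle_{\rm iso}\le\frac{2Q\tau_0\,\eta^2}{1-\eta^4}.\tag{16}$$

### E. Can the bound be improved?

Consider uniform circular discs with $1/2<\kappa<1$, an idealized form of the marginal lenses of Kovner [18]. Let the discs in each interval $\mathrm d\kappa$ cover a sky fraction $a\,\mathrm d\kappa$. Inside a disc of angular radius $\theta_0$ we have $t_1=t_2=\kappa$, and outside it $t_{1,2}=\pm\kappa\theta_0^2/\theta^2$. For $\eta\le1/2$ the two regions give

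$$n(\eta)=2a\eta+\frac{a\eta^2}{2(1-\eta)} .$$

It follows that

$$\frac{(1-\eta^2)^2\,n(\eta)}{2a\eta}=(1-\eta^2)\left(1+\frac\eta4-\frac{3\eta^2}4\right)\le\frac{49}{48},$$

so Eq. (13) holds for $a=1.95\,Q\tau_0$.

The interiors have $\mu=(1-\kappa)^{-2}$, and on their own they contribute

$$N(\mu_0)\ge\frac a3\,\mu_0^{-3/2},\qquad\big\langle\ln_+(\eta\sqrt\mu)\big\rangle\ge1.95\,Q\tau_0\,\eta\tag{17}$$

for $\mu_0\ge4$ and $\eta\le1/2$. The exponent $3/2$ in Eq. (15) is therefore optimal. For thin lenses and small $\eta$, the constant in its second inequality is optimal to within 3%.

For each disc $I-\Psi$ is positive definite everywhere. The arrival-time surface is strictly convex, so every source has exactly one image. No search for counterparts could reveal this population, however sensitive it was.

The example also shows why a condition like Eq. (13) is needed. Discs all tuned to $\kappa=1-\mu_0^{-1/2}$ have no critical curves, yet they magnify by $\mu_0$ over their whole area. The optical depth alone, without a limit on its growth, gives no bound.

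## III. Rate of magnified mergers

We model mergers as a Poisson process that is stationary in observer time, isotropic and independent of the lenses. Its rate $\mathrm d\dot N$ may depend on redshift, masses and spins in any way. Each image is counted as one event.

For a binary with detector-frame chirp mass $\mathcal M$, let $\epsilon=(\mathcal M/25M_\odot)^{5/3}$. The inspiral flux from the sources at $z\ge1$ is proportional to

$$F=\int_{z\ge1}\frac{\epsilon}{d_L^2}\,\mathrm d\dot N .\tag{18}$$

We fix a distance $d_0\le3$ Gpc and give an image at apparent distance $d$ the weight

$$w=\frac{\epsilon}{d^2}\,\ln_+\frac{d_0}{d}.\tag{19}$$

The weight involves only quantities that are measured in the same way whether or not the event is lensed. For an observing time $T$, we define the *apparent local rate* of a set of images as

$$\mathcal R=\frac{\mathbb E\sum w}{4\pi d_0T}.\tag{20}$$

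Since $\int_0^{d_0}\ln(d_0/r)\,\mathrm dr=d_0$, a uniform Euclidean population has $\mathcal R$ equal to its merger rate density times its mean $\epsilon$.

**Result 3.** *Suppose Eq. (13) holds for $\eta\le d_0/d_L$. Then, for every source population, the images of sources at $z\ge1$ have an apparent local rate*

$$\mathcal R_{\rm L}\le\frac{QkF}{2\pi}\,\sup_{z\ge1}\frac{\chi^2}{(1+z)(1-d_0^2/d_L^2)}\le\frac{QkF}{2\pi}\times11\,\mathrm{Gpc^2}.\tag{21}$$

To see this, set $\eta=d_0/d_L$, so that $w=(\epsilon/d_L^2)\,\mu\ln_+(\eta\sqrt\mu)$. Equations (3) and (15) give

$$\frac{\mathbb E\sum w}{T}=\int_{z\ge1}\frac{\epsilon}{d_L^2}\big\langle\ln_+(\eta\sqrt\mu)\big\rangle\,\mathrm d\dot N\le F\,\sup_{z\ge1}\frac{2Qk\chi^3\,d_0}{d_L(1-\eta^2)} .$$

Dividing by $4\pi d_0$ gives the first inequality. The second uses the Planck cosmology [19]. As shown in Table I, the function being maximized has a broad peak, of height $10.9\,\mathrm{Gpc^2}$ between $z=3$ and $4$. It tends to zero at large $z$ because $\chi$ is bounded.

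| $z$ | 1 | 2 | 3 | 3.5 | 4 | 5 | 10 |
|---|---|---|---|---|---|---|---|
| $\chi$ [Gpc] | 3.40 | 5.31 | 6.51 | 6.96 | 7.33 | 7.95 | 9.64 |
| function [Gpc²] | 7.2 | 9.7 | 10.7 | 10.9 | 10.8 | 10.6 | 8.5 |

*Table I. The function maximized in Eq. (21), for $d_0=3$ Gpc. It is smaller for smaller $d_0$.*

The final bound does not depend on $d_0$. A $\mu^{-3/2}$ tail gives counts proportional to $d^3$, so the most efficient lenses mimic a uniform local population.

Placing all sources at $z=4$, behind the discs of Sec. II E, attains a fraction $0.975\times10.75/11>0.95$ of Eq. (21). For thin lenses, no argument that uses only $Q$ and $F$ can improve the bound by more than 5%.

For isothermal lenses we use Eq. (16) instead. The factor $11\,\mathrm{Gpc^2}$ is then replaced by

$$d_0\,\sup_{z\ge1}\frac{\chi}{(1+z)^2(1-\eta^4)}\le d_0\times0.9\,\mathrm{Gpc},\tag{22}$$

where the maximum is at $z=1$.

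The bound on the mean also limits fluctuations. Let $W$ be the total weight of the images of one merger at $z\ge1$ that arrive during the observation, and let $\Lambda$ be any upper bound on $\mathbb E\sum W=4\pi d_0T\mathcal R_{\rm L}$. For $\beta>0$, the generating functional of a Poisson process [20] gives

$$\mathbb E\prod_{\text{mergers}}(1+\beta W)=\exp\Big(\beta\,\mathbb E\sum W\Big)\le e^{\beta\Lambda}.$$

We now apply Markov's inequality. With probability at least $1-\alpha$, *every* set of images of distinct mergers at $z\ge1$ satisfies

$$\sum_i\ln(1+\beta w_i)<\beta\Lambda+\ln(1/\alpha).\tag{23}$$

Missed or discarded events only lower the left-hand side. The test therefore needs no model of the detectors' selection function.

## IV. Implications for the heavy black hole population

### A. Extreme lensing hypothesis

We test the proposal of [3] in the form adopted in [4]: *no merging black hole has a source-frame mass above $15\,M_\odot$.*

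Under this hypothesis, any event with a detector-frame primary mass of at least $30\,M_\odot$ comes from $z\ge1$. All such events must then obey Eqs. (21) and (23). If only some heavy events are magnified light binaries, the same equations apply to that subset.

### B. Astrophysical inputs

The stochastic background limits $F$. At leading order in the inspiral, a binary delivers an orientation-averaged energy $\epsilon E_*/(4\pi d_L^2)$ per unit area and logarithmic frequency, where

$$E_*=\tfrac13(\pi Gf)^{2/3}(25M_\odot)^{5/3}=0.378\,M_\odot c^2$$

at $f=25$ Hz, and $G$ is now Newton's constant. By Eq. (3), lensing leaves the mean flux unchanged. The sources therefore contribute $E_*F/(4\pi\rho_cc^3)$ to $\Omega_{\rm GW}(25\,\mathrm{Hz})$ [21], where $\rho_cc=3.92\times10^{10}\,M_\odot\,\mathrm{Gpc^{-2}yr^{-1}}$.

To allow for departures from the leading-order spectrum, we keep only binaries that contribute at least half of this amount to the background search. Lensing preserves the shape of the spectrum, so this cut applies equally to sources and images, and Sec. III is unaffected.

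The events used below pass the cut according to standard waveforms [22]. Their detector-frame total masses are at most about $140\,M_\odot$, and post-Newtonian corrections reduce their spectra at 30 Hz by roughly 10–35%. Their ringdown frequencies lie above the 20–100 Hz band that dominates the search.

Data through O4a give $\Omega_{\rm GW}(25\,\mathrm{Hz})\le2.0\times10^{-9}$ for an $f^{2/3}$ spectrum [23], and no background has been found in later data [24]. We collect the two astrophysical inputs into one parameter,

$$K=Q\,\frac{\Omega_{\rm GW}(25\,\mathrm{Hz})}{2.0\times10^{-9}} .\tag{24}$$

Then $F\le8\pi\rho_cc^3\Omega_{\rm GW}/E_*$ gives $QF\le5.3\times10^3K\,\mathrm{Gpc^{-2}yr^{-1}}$, and Result 3 becomes

$$\boxed{\mathcal R_{\rm L}\le0.039\,K\ \mathrm{Gpc^{-3}yr^{-1}}.}\tag{25}$$

### C. Results of the test

We first compare Eq. (25) with the measured rate. Assuming no evolution, the merger rate for apparent primary masses of 30–40 $M_\odot$ alone is 1.3–5.2 $\mathrm{Gpc^{-3}yr^{-1}}$ [25]. These binaries have typical chirp masses near $25\,M_\odot$. Cosmological effects multiply their contribution to Eq. (20) by $(1+z)^{-4/3}\mathrm d\chi/\mathrm dd_L$, evaluated at the apparent redshift. This factor is 0.63 at the weighted mean distance $d_0/4=0.75$ Gpc, and larger for smaller $d_0$.

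We therefore estimate $\mathcal R\simeq0.8$–$3.3\,\mathrm{Gpc^{-3}yr^{-1}}$ for this mass range. Even at the lower end, magnified light binaries can supply only about $5K$ per cent of it.

We next apply Eq. (23) with $d_0=3$ Gpc to the 18 events from the first three observing runs [26] listed in the appendix. As in [4], we use median parameters and treat the events as distinct mergers. The coincident time of O1 and O2 plus the full duration of O3 is less than $T=1.4$ yr. This gives $\Lambda=2.1K$ for arbitrary thin lenses and $\Lambda=0.51K$ for isothermal lenses, with weights in $\mathrm{Gpc^{-2}}$.

The observed weights sum to 30.9, without any correction for missed events, and

$$\sum_i\ln(1+2w_i)=21.6,\qquad\sum_i\ln(1+6w_i)=36.2 .$$

With a trials factor for the two values of $\beta$, the $p$-value of the extreme lensing hypothesis obeys

$$p\le2\min\left(e^{2\Lambda-21.6},\,e^{6\Lambda-36.2}\right).\tag{26}$$

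The results are collected in Table II.

| lenses | limit on $\mathcal R_{\rm L}$ [Gpc⁻³ yr⁻¹] | share of heavy rate | $p$ for $K=1$ | $p$ for $K=3$ |
|---|---|---|---|---|
| isothermal, any angular shape ($Q=1$) | 0.0095 | ≲ 1.2% | $<10^{-14}$ | $<4\times10^{-12}$ |
| thin, any profile ($Q=1$) | 0.039 | ≲ 5% | $<2\times10^{-10}$ | $<3\times10^{-4}$ |
| thick or compound ($Q=3$) | 0.12 | ≲ 15% | – | – |

*Table II. Limits valid for every mass function and merger history. The rates and shares assume $\Omega_{\rm GW}=2.0\times10^{-9}$, and the shares use the lowest estimate of the heavy rate. The last row uses $d_0=1.5$ Gpc, so that $\eta<1/4$, and Eq. (26) is not applied to it.*

Equation (23) also constrains partial versions of the hypothesis. For $K=1$, $\beta=2$ and $\alpha=0.05$, its right-hand side is 7.2, while even the ten smallest terms in the appendix sum to 7.7. At 95% confidence, at least nine of the 18 events therefore lie at $z<1$ and contain a black hole heavier than $15\,M_\odot$, whatever the thin-lens profiles.

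These probabilities are conditional on $K$. The limit of [23] is a 95% credible bound with a log-uniform prior, and a uniform prior weakens it. Groups and clusters add to the optical depth [27], and shallow profiles increase its growth rate, so both raise $Q$. Values of $K$ of several are thus possible. They would weaken the event-by-event test considerably, but supplying the measured heavy rate requires $K\gtrsim20$. We have also not propagated measurement errors. A common 20% increase in all distances would act roughly like multiplying $K$ by $1.2^3\simeq1.7$.

Finally, images with very short delays may overlap and appear as one event. Suppose an event combines at most $J$ images with amplitudes $x_i=1/d_i$, so that its own amplitude is at most $\sum x_i$. The function $\phi(x)=x^2\ln_+(d_0x)$ is increasing and convex, which gives

$$\phi\Big(\sum_ix_i\Big)\le\frac1J\sum_i\phi(Jx_i)=J\sum_ix_i^2\ln_+(Jd_0x_i).$$

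Provided $Jd_0$ is in the range allowed in Result 3, Eq. (25) increases by at most a factor $J^2$. Even fully constructive interference of every image pair would cost only a factor of four. Diffraction is outside the scope of our derivation.

## V. Conclusion and outlook

We have shown that a bright image always lies near an exact focus, for any arrangement of lensing matter. The growth of the optical depth then bounds the high-magnification tail by $\mu^{-3/2}$. Combined with the stochastic background, this limits the apparent local rate of magnified mergers for every source population. For thin lenses the limit is within 5% of the best possible.

This extends the exclusions of [4] and [8] from isothermal lenses to arbitrary profiles, including lenses that form no counterpart images. It also bounds the share of the heavy population that lensing can supply, at about 5% for the reference inputs. Subject to Eq. (13), it confirms the expectation of [8] that no change to the merger history can rescue the proposal, and shows that no change to the mass function below $15\,M_\odot$ can do so either.

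The counterpart test remains complementary, because it needs neither the abundance of lenses nor a limit on the background. Our limit is also a worst case, and specific astrophysical models predict much smaller lensed fractions.

Both inputs can be refined. The value of $Q$ can be obtained from lens surveys or simulated mass maps by measuring areas inside critical curves, without resolving the rare regions of extreme magnification. The rate limit will also tighten in direct proportion to future limits on the stochastic background.

## Appendix

Table III lists the events used in Sec. IV C. Each has a median detector-frame primary mass above $30\,M_\odot$. The list need not be complete, since adding events can only increase the left-hand side of Eq. (23).

| event | $\mathcal M$ [$M_\odot$] | $d$ [Gpc] | $w$ [Gpc⁻²] | $\ln(1+2w)$ | $\ln(1+6w)$ |
|---|---|---|---|---|---|
| GW150914 | 31 | 0.5 | 10.26 | 3.07 | 4.14 |
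| GW170104 | 25 | 1.0 | 1.10 | 1.16 | 2.03 |
| GW170809 | 29 | 1.1 | 1.06 | 1.14 | 2.00 |
| GW170814 | 26 | 0.6 | 4.77 | 2.36 | 3.39 |
| GW170818 | 32 | 1.1 | 1.25 | 1.25 | 2.14 |
| GW170823 | 39 | 2.0 | 0.21 | 0.35 | 0.82 |
| GW190412 | 15 | 0.8 | 0.88 | 1.02 | 1.84 |
| GW190503_185404 | 38 | 1.5 | 0.62 | 0.81 | 1.55 |
| GW190521_074359 | 39 | 1.3 | 1.04 | 1.12 | 1.98 |
| GW190630_185205 | 29 | 0.9 | 1.90 | 1.57 | 2.52 |
| GW190701_203306 | 55 | 2.1 | 0.30 | 0.47 | 1.03 |
| GW190910_112807 | 43 | 1.5 | 0.76 | 0.92 | 1.72 |
| GW190915_235702 | 32 | 1.7 | 0.30 | 0.47 | 1.03 |
| GW191109_010717 | 59 | 1.3 | 2.07 | 1.64 | 2.60 |
| GW200112_155838 | 33 | 1.3 | 0.79 | 0.95 | 1.75 |
| GW200129_065458 | 32 | 0.9 | 2.24 | 1.70 | 2.67 |
| GW200224_222234 | 41 | 1.8 | 0.36 | 0.54 | 1.15 |
| GW200311_115853 | 32 | 1.2 | 0.96 | 1.07 | 1.91 |
| sum | | | 30.9 | 21.6 | 36.2 |

*Table III. Weights from Eq. (19) with $d_0=3$ Gpc. Detector-frame chirp masses are formed from the median source-frame values and redshifts in [26] and rounded down. Median distances are rounded up. Both roundings reduce the weights.*
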